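\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,textwidth=5.7in,textheight=8.55in,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}

\title[An elementary proof of finiteness of graph $p$-spectra]
{An elementary proof of the finiteness of\\ full graph $p$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbrook recently proved that the $p$-Laplacian of a finite graph has finitely many eigenvalues for each real $p>1$, with an explicit bound depending only on the size of the graph. His proof rests on the o-minimality of the real exponential field and on component bounds for Pfaffian sets. We give a short proof that uses neither. Beyond calculus and elementary topology, it needs only Sard's theorem and B\'ezout's inequality. It covers signed weighted graphs with real potentials, and it bounds the total number of connected components of the normalised eigenvector sets. If $K$ is the number of vertices plus the number of edges, the bound is $2^{K^2/2+O(K\log K)}$, in place of $2^{2K^2+O(K\log K)}$. The main step approximates the squared residual of the eigenvalue equation by Morse functions with a bounded number of critical points. These are counted by a version of Khovanskii's Rolle argument, which we prove in full.
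\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenvalues of a graph Laplacian are the roots of one polynomial, and counting them is immediate. For the $p$-Laplacian with a general real exponent, no such polynomial is available. The eigenvalue equation is transcendental, it need not be smooth where a coordinate or an edge difference vanishes, and its normalised solutions need not be isolated.

Amghibech \cite{Amghibech} raised the problem of counting these eigenvalues in 2003. Finiteness was established only in 2026, by Colbrook \cite[Theorem~A]{Colbrook}, together with a bound independent of the coefficients and of $p$. Here we prove that theorem in full, with a smaller constant, by an elementary argument.

\subsection{Main results}

We keep the notation of \cite{Colbrook}. An \emph{admissible datum} $d=(a,\varepsilon,b,\nu)$ on $n\geq1$ vertices consists of edge weights $a_{ij}=a_{ji}\geq0$ and signs $\varepsilon_{ij}=\varepsilon_{ji}\in\{-1,1\}$ for $i\neq j$, potentials $b_i\in\R$, and vertex measures $\nu_i>0$. For $p>1$ write $\Phi_p(t)=\operatorname{sgn}(t)|t|^{p-1}$. The eigenvalue equation is
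\begin{equation}\label{eq:graph}
 \sum_{j\neq i}a_{ij}\Phi_p(x_i-\varepsilon_{ij}x_j)+b_i\Phi_p(x_i)
 =\lambda\nu_i\Phi_p(x_i),\qquad 1\leq i\leq n.
\end{equation}
Let $E(d,p,\lambda)$ be its solution set in the Euclidean unit sphere $\Sph^{n-1}$. By homogeneity, the full spectrum is
$$
 \sigma_p(d)=\{\lambda\in\R:E(d,p,\lambda)\neq\varnothing\}.
$$
We write $b_0$ for the number of connected components. The constants in \cite{Colbrook} are
$$
 \fB(K)=\sum_{q=1}^K\binom Kq2^q\,2^{2q^2+q+2}(4q+3)^{2q},
 \qquad N_n=\frac{n(n+1)}2,\qquad \widehat{\fB}_n=\fB(N_n),
$$
and ours is
$$
 \fC(n,K)=2^{K(K-1)/2}\,9^{n+1}(2K+8n+10)^K.
$$

\begin{theorem}[Finiteness and uniform bounds]\label{thm:main}
Let $p>1$, let $d$ be an admissible datum with $n$ vertices and $m$ edges of positive weight, and put $K=n+m$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item The set $\sigma_p(d)$ is finite.
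\item Whatever the exponent and the coefficients,
$$
 \#\sigma_p(d)\leq\sum_{\lambda\in\sigma_p(d)}b_0\bigl(E(d,p,\lambda)\bigr)\leq\fC(n,K).
$$
\item The constants satisfy
$$
 \fC(n,K)\leq\fB(K)\leq\widehat{\fB}_n\leq3^{N_n}2^{2N_n^2+N_n+2}(4N_n+3)^{2N_n}.
$$
Hence both counts in \textup{(ii)} are at most $\widehat{\fB}_n$, which depends only on $n$ and has logarithm $O(n^4)$.
\end{enumerate}
\end{theorem}

This contains all three parts of \cite[Theorem~A]{Colbrook}, and also the refinement there in terms of $n+m$. The proof works for any finite family of linear forms (Theorem~\ref{thm:forms}), and it gives the same bound for Betti numbers (Corollary~\ref{cor:betti}). We do not treat the results of \cite{Colbrook} on complete graphs, lower bounds, rational exponents or definable families.

\subsection{Ideas of the proof}

By Sard's theorem the spectrum contains no interval. It is therefore enough to bound the number of components of the set of normalised eigenpairs. This compact set is the zero set of a continuous function $h\geq0$, the squared residual of the equations. Any function uniformly close to $h$ has a local minimum near each of a given finite collection of components, however singular they are. So we may replace $h$ by whichever approximation is easiest to handle.

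We replace $\Phi_p(t)$ by $t(t^2+\delta)^{(p-2)/2}$. This function and its derivative are both polynomials in $t$ and the single quantity $w=(t^2+\delta)^{(p-4)/2}$. The gradient of the smoothed residual is then one polynomial map, of degree at most $9$, in $(x,\lambda)$ and $K$ such quantities. Each of the $K$ transcendental relations is traded for a polynomial equation by one application of Rolle's theorem, and B\'ezout's inequality finishes the count. The numbers $p$ and $\delta$ enter only as coefficients, which is why the bound is uniform.

\subsection{Historical context and relation to earlier work}

Before \cite{Colbrook}, finiteness was known in special cases. For even integers $p$ it follows from the theorem of Sou\v cek and Sou\v cek on critical values of real-analytic functions \cite{Soucek}. For forests it follows from the work of Deidda, Putti and Tudisco \cite{DPT}. A much fuller history is given in \cite{Colbrook}.

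Colbrook obtains finiteness and uniformity from the o-minimality of the real exponential field \cite{vdDM,Wilkie}. For the explicit constant he splits the sphere according to the signs of $K$ linear forms and passes to logarithmic coordinates on each piece. He then applies the component bound for Pfaffian zero sets of Gabrielov and Vorobjov \cite{GV}. The formulation in terms of linear forms, which we adopt, is his. In the present proof, Sard's theorem takes the place of o-minimality, and smoothing reduces the count to the nondegenerate solutions of a single system.

The devices we use have well-known sources. Replacing a transcendental equation by a Jacobian, by means of Rolle's theorem on a curve, is Khovanskii's method \cite{Kh80,Kh91}. Maximising over fibres and cutting off by a function that vanishes on a boundary are also familiar in that theory. Section~\ref{sec:count} is a direct proof of the small case we need, and we claim no novelty for its principle. For related uses see Bihan and Sottile \cite{BS}, and Gabrielov, Novikov and Shapiro \cite{GNS}, who count equilibria of potentials built from real powers of quadratics. Lotz and Natarajan \cite{LN} give a self-contained proof of the general Pfaffian theorem. Passing from a singular zero set to a sum of squares and a Morse function follows Milnor \cite{Milnor64}. The smoothing of $\Phi_p$ is standard in regularity theory for the $p$-Laplace equation; see, for example, \cite{Lewis}. Our contribution is the reduction in Section~\ref{sec:forms}, which makes these elementary devices sufficient.

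\subsection{Organisation}

Section~\ref{sec:prelim} states the two classical theorems that we quote. Sections~\ref{sec:count} and~\ref{sec:forms} contain the argument, and Section~\ref{sec:graph} specialises it to graphs. Section~\ref{sec:further} is not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Smooth means $C^\infty$, and $|\cdot|$ is the Euclidean norm. The \emph{valence} of a smooth map $f:\R^N\to\R^N$ is the largest number of regular points in one fibre:
$$
 \val(f)=\sup_{v\in\R^N}\#\{z:f(z)=v,\ \det Df(z)\neq0\}\in\{0,1,\dots,\infty\}.
$$
It does not depend on the order of the components of $f$. We use the following two facts.

\smallskip
\noindent\emph{Sard's theorem} \cite[\S\S2--3]{MilnorTop}. The critical values of a smooth map from a submanifold of a Euclidean space to $\R^k$ form a set of Lebesgue measure zero.

\smallskip
\noindent\emph{B\'ezout's inequality} \cite[\S11.5]{BCR}. If each $f_i$ is a polynomial of degree at most $d_i$, then $\val(f_1,\dots,f_N)\leq d_1\cdots d_N$.

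\section{Counting regular points}\label{sec:count}

One component of a map can be exchanged for its Jacobian, suitably cut off, without losing regular points.

\begin{lemma}[Rolle step]\label{lem:rolle}
Let $f=(f',f_N):\R^N\to\R^{N-1}\times\R$ be smooth, and let $J$ be a smooth function with the same zeros as $\det Df$. If $\val(f)\geq M$ for a positive integer $M$, then there is $R>0$ such that
$$
 \val(f',g)\geq M,\qquad\text{where } g(z)=(R^2-|z|^2)J(z).
$$
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_M$ be distinct regular points of $f$ with common value $(v',v_N)$. Take $R>\max_i|z_i|$ and put
$$
 \Gamma=\{z:|z|<R,\ f'(z)=v',\ J(z)\neq0\}.
$$
Since $Df$ is invertible on $\Gamma$, this set is a smooth curve along which $f_N$ has no critical point. So no component of $\Gamma$ is a circle. Each is an open arc on which $f_N$ is strictly monotone, and hence the $z_i$ lie on distinct arcs $\Gamma_i$.

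For every $\eta>0$ the set
$$
 \{z\in\Gamma:|g(z)|\geq\eta\}=\{z:|z|\leq R,\ f'(z)=v',\ |g(z)|\geq\eta\}
$$
is compact. As $\Gamma_i$ is closed in $\Gamma$, it follows that $g$ tends to zero at both ends of $\Gamma_i$. By Sard's theorem, choose $\eta$ with $0<\eta<\min_i|g(z_i)|$ such that $\eta$ and $-\eta$ are regular values of $g|_\Gamma$. On each $\Gamma_i$ we have $|g|=\eta$ at least once on each side of $z_i$. Thus one of the equations $g=\eta$, $g=-\eta$ has at least $M$ solutions on $\Gamma$. At these points $Dg$ does not vanish on $\ker Df'$, which is the tangent line of $\Gamma$. They are therefore regular points of $(f',g)$, and they lie in one fibre.
\end{proof}

\begin{proposition}[Real powers of positive quadratics]\label{prop:count}
Let $\ell,K,D$ be positive integers and let $s\in\R$. Let $A_1,\dots,A_K$ be everywhere positive polynomials on $\R^\ell$ of degree at most $2$, and let $P:\R^{\ell+K}\to\R^\ell$ have polynomial components of degree at most $D$. Then the map
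$$
 T(y)=P\bigl(y,A_1(y)^s,\dots,A_K(y)^s\bigr)
$$
satisfies
$$
 \val(T)\leq2^{K(K-1)/2}D^\ell\kappa^K,\qquad\text{where }\kappa=\ell(D-1)+2K+2.
$$
\end{proposition}

\begin{proof}
Let $M\leq\val(T)$ be a positive integer. On $\R^{\ell+K}$, with coordinates $z=(y,w)$, define $\psi_r=w_rA_r(y)^{-s}$. The gradients of the $\psi_r$ are linearly independent. The level set $\psi_1=\dots=\psi_K=1$ is the graph $w_r=A_r(y)^s$, and on this graph $P$ equals $T$. Regular points of $T$ therefore lift to regular points of $(P,\psi_1,\dots,\psi_K)$, and
$$
 \val(P,\psi_1,\dots,\psi_K)\geq M.
$$
Moreover, the vector field
\begin{equation}\label{eq:rows}
 A_r^{s+1}\nabla\psi_r=A_r\nabla w_r-s\,w_r\nabla A_r
\end{equation}
has polynomial entries of degree at most $2$.

We replace the $\psi_r$ by polynomials, one at a time. Let $1\leq k\leq K$, and suppose that we have polynomials $g_j$ for $j<k$ with
$$
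 \deg g_j\leq2^{j-1}\kappa,\qquad
 \val(P,g_1,\dots,g_{k-1},\psi_k,\dots,\psi_K)\geq M.
$$
In the Jacobian matrix of this map, multiply each row $\nabla\psi_r$ by the positive function $A_r^{s+1}$. The determinant keeps its zero set, and by \eqref{eq:rows} it becomes a polynomial $J$ with
$$
 \deg J\leq\ell(D-1)+\sum_{j<k}2^{j-1}\kappa+2K=2^{k-1}\kappa-2.
$$
By Lemma~\ref{lem:rolle} we may replace $\psi_k$ by a polynomial $g_k=(R^2-|z|^2)J$ of degree at most $2^{k-1}\kappa$, and the valence remains at least $M$. After $K$ steps, B\'ezout's inequality gives
\[
 M\leq\val(P,g_1,\dots,g_K)\leq D^\ell\prod_{k=1}^K2^{k-1}\kappa
 =2^{K(K-1)/2}D^\ell\kappa^K.\qedhere
\]
\end{proof}

\section{Rayleigh quotients built from linear forms}\label{sec:forms}

Fix $p>1$, vectors $L_1,\dots,L_K\in\R^n$ and coefficients $c,\gamma\in\R^K$. Put
$$
 F(x)=\sum_{r=1}^Kc_r|L_r\cdot x|^p,\qquad
 G(x)=\sum_{r=1}^K\gamma_r|L_r\cdot x|^p,
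$$
and assume that $G(x)>0$ for all $x\neq0$. Both functions are $C^1$, and
\begin{equation}\label{eq:V}
 V(x,\lambda):=\frac1p\bigl(\nabla F(x)-\lambda\nabla G(x)\bigr)
 =\sum_{r=1}^K(c_r-\lambda\gamma_r)\Phi_p(L_r\cdot x)L_r.
\end{equation}
The set $Z\subset\R^{n+1}$ of normalised eigenpairs is the zero set of the continuous function
$$
 h(x,\lambda)=|V(x,\lambda)|^2+(|x|^2-1)^2.
$$
Let $E(\lambda)=\{x:(x,\lambda)\in Z\}$ and $\Sigma=\{\lambda:E(\lambda)\neq\varnothing\}$.

\begin{theorem}[Components of the eigenpair set]\label{thm:forms}
Under these assumptions,
$$
 \#\Sigma\leq\sum_{\lambda\in\Sigma}b_0(E(\lambda))=b_0(Z)\leq\fC(n,K).
$$
\end{theorem}

The proof uses two lemmas.

\begin{lemma}[The spectrum is a null set]\label{lem:null}
The set $Z$ is compact, and $\Sigma$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Put $Q=F/G$ on $\R^n\setminus\{0\}$. If $(x,\lambda)\in Z$, then $0=x\cdot V(x,\lambda)=F(x)-\lambda G(x)$. Hence $\lambda=Q(x)$ and $\nabla Q(x)=pV(x,\lambda)/G(x)=0$. In particular, the closed set $Z$ is bounded.

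For $S\subset\{1,\dots,K\}$, let $X_S$ be the set of $x\neq0$ such that $L_r\cdot x=0$ exactly when $r\in S$. This is an open subset of a linear subspace. On it the terms of $F$ and $G$ with $r\in S$ vanish and the others are smooth, so $Q|_{X_S}$ is smooth. Every element of $\Sigma$ is a critical value of one of these finitely many restrictions, and Sard's theorem applies to each.
\end{proof}

\begin{lemma}[Approximation with few critical points]\label{lem:approx}
For every compact set $X\subset\R^{n+1}$ and every $\eta>0$, there is a smooth function $f:\R^{n+1}\to\R$ with $|f-h|<\eta$ on $X$ that has at most $\fC(n,K)$ critical points, all nondegenerate.
\end{lemma}

\begin{proof}
For $\delta>0$ put $\phi_\delta(t)=t(t^2+\delta)^{(p-2)/2}$, and put $\phi_0=\Phi_p$. The function $(\delta,t)\mapsto\phi_\delta(t)$ is continuous on $[0,\infty)\times\R$; at the origin this follows from $|\phi_\delta(t)|\leq(t^2+\delta)^{(p-1)/2}$ and $p>1$. Define $V_\delta$ and $h_\delta$ like $V$ and $h$, with $\phi_\delta$ in place of $\Phi_p$. Then $h_\delta\to h$ uniformly on $X$ as $\delta\to0$. Fix $\delta>0$ with $|h_\delta-h|<\eta/2$ on $X$. The function $h_\delta$ is smooth on $\R^{n+1}$.

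With $s=(p-4)/2$ we have
$$
 \phi_\delta(t)=t(t^2+\delta)\,(t^2+\delta)^s,\qquad
 \phi_\delta'(t)=\bigl((p-1)t^2+\delta\bigr)(t^2+\delta)^s.
$$
Write $y=(x,\lambda)$, $A_r(y)=(L_r\cdot x)^2+\delta$ and $w_r=A_r(y)^s$. By \eqref{eq:V} and these identities, the entries of $V_\delta$ are polynomials in $(y,w)$ of degree at most $5$. Those of its Jacobian matrix $DV_\delta$ are polynomials in $(y,w)$ of degree at most $4$. Therefore
$$
 \nabla h_\delta=2(DV_\delta)^{\mathsf T}V_\delta+4(|x|^2-1)(x,0)
$$
has entries that are polynomials in $(y,w)$ of degree at most $9$. Proposition~\ref{prop:count}, with $\ell=n+1$, $D=9$ and hence $\kappa=2K+8n+10$, gives
$$
 \val(\nabla h_\delta)\leq\fC(n,K).
$$

By Sard's theorem, $\nabla h_\delta$ has a regular value $v$ so small that $|v\cdot y|<\eta/2$ on $X$. Put $f(y)=h_\delta(y)-v\cdot y$. The critical points of $f$ form the fibre of $\nabla h_\delta$ over $v$. They are therefore nondegenerate, and there are at most $\val(\nabla h_\delta)$ of them.
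\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $M\leq b_0(Z)$ be a positive integer. The compact set $Z$ is a disjoint union of $M$ non-empty compact sets $Z_1,\dots,Z_M$. Indeed, in any such partition with fewer than $M$ pieces, some piece is disconnected and can be split. Choose pairwise disjoint bounded open sets $U_i\supset Z_i$. Their boundaries miss $Z$, so there is $\eta>0$ with $h\geq2\eta$ on every $\partial U_i$.

Take $f$ from Lemma~\ref{lem:approx} with $X=\bigcup_i\overline{U_i}$. Then $f<\eta$ on $Z_i$ and $f>\eta$ on $\partial U_i$. The minimum of $f$ over $\overline{U_i}$ is therefore attained in $U_i$, at a critical point. Thus $M\leq\fC(n,K)$, which proves $b_0(Z)\leq\fC(n,K)$.

The projection of a component of $Z$ to the $\lambda$-axis is a connected subset of the null set $\Sigma$, hence a single point. So the components of $Z$ are exactly the components of the non-empty sets $E(\lambda)\times\{\lambda\}$, $\lambda\in\Sigma$. This gives the remaining assertions.
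\end{proof}

\section{The graph \texorpdfstring{$p$}{p}-Laplacian}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Apply Theorem~\ref{thm:forms} to the $K=n+m$ triples
$$
 (L_r,c_r,\gamma_r)=
 \begin{cases}
 (e_i,\ b_i,\ \nu_i),&1\leq i\leq n,\\
 (e_i-\varepsilon_{ij}e_j,\ a_{ij},\ 0),&i<j,\ a_{ij}>0.
 \end{cases}
$$
Here $G(x)=\sum_i\nu_i|x_i|^p$ is positive for $x\neq0$. Since
$-\varepsilon_{ij}\Phi_p(x_i-\varepsilon_{ij}x_j)=\Phi_p(x_j-\varepsilon_{ij}x_i)$,
the equation $V(x,\lambda)=0$ is \eqref{eq:graph}. This proves (i) and (ii).

For (iii), we use $n\leq K$, then $90(K+1)\leq4(4K+3)^2$, and then $9\cdot2^{K(K-1)/2}\leq2^{2K^2+2}$. The last two inequalities hold for all $K\geq1$. They give
\begin{align*}
 \fC(n,K)&\leq9\cdot2^{K(K-1)/2}\bigl(90(K+1)\bigr)^K\\
 &\leq9\cdot2^{K(K-1)/2}\,2^{2K}(4K+3)^{2K}
 \leq2^{2K^2+2K+2}(4K+3)^{2K}.
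\end{align*}
The last expression is the term $q=K$ of $\fB(K)$. Next, $\fB$ is increasing and $K\leq N_n$, so $\fB(K)\leq\widehat{\fB}_n$. The final inequality in (iii) holds because $2^{2q^2+q+2}(4q+3)^{2q}$ increases with $q$ and $\sum_q\binom{N_n}q2^q\leq3^{N_n}$.
\end{proof}

\section{Consequences and open directions}\label{sec:further}

Passing to projective eigenvectors cannot increase the number of components, so the same bounds hold in $\R P^{n-1}$. Theorem~\ref{thm:forms} also covers the matrix pairs considered in \cite{Colbrook}: take the $L_r$ to be the rows of the two matrices.

So far we have used only the local minima of the function in Lemma~\ref{lem:approx}. Its other critical points control the higher cohomology.

\begin{corollary}[Betti numbers]\label{cor:betti}
In the setting of Theorem~\ref{thm:forms}, \v Cech cohomology with coefficients in any field satisfies
$$
 \sum_{\lambda\in\Sigma}\dim\check H^*(E(\lambda))=\dim\check H^*(Z)\leq\fC(n,K).
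$$
\end{corollary}

\begin{proof}
The equality holds because $\Sigma$ is finite. Let $U$ be a bounded open neighbourhood of $Z$, choose $\eta>0$ with $h\geq3\eta$ on $\partial U$, and take $f$ from Lemma~\ref{lem:approx} with $X=\overline U$. Then $f<\eta$ on $Z$ and $f>2\eta$ on $\partial U$. For a regular value $t\in(\eta,2\eta)$ of $f$, the set $W=\{y\in U:f(y)\leq t\}$ is a compact manifold with boundary and a neighbourhood of $Z$. The Morse inequalities \cite[\S5]{MilnorMorse} bound $\dim H^*(W)$ by the number of critical points of $f$, hence by $\fC(n,K)$. Such sets $W$ form a neighbourhood basis of $Z$. By the continuity of \v Cech cohomology \cite[Chapter~X]{ES}, $\check H^*(Z)$ is the direct limit of the spaces $H^*(W)$, so it obeys the same bound.
\end{proof}

This gives an explicit form of the estimate $\exp(O(K^2))$ for Betti numbers in \cite{Colbrook}. That estimate is stated for singular homology. The two kinds of Betti number agree because the sets $E(\lambda)$ are triangulable, and for this identification we do rely on o-minimality.

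A large gap remains. For $p\neq2$ and $n\geq2$, Colbrook constructs graphs on $n$ vertices with at least $(3^n-2^{n+1}+3)/2$ eigenvalues \cite[Theorem~C]{Colbrook}, whereas for dense graphs our upper bound is $\exp(O(n^4))$. The factor $2^{K(K-1)/2}$ comes from the doubling of degrees in Proposition~\ref{prop:count}, and a factor of the same form occurs in the fewnomial bounds of \cite{Kh91,BS}. We do not know whether a bound $\exp(O(n))$ holds uniformly in $p$.

\end{document}
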